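# SURGERY, HARDY'S INEQUALITY AND THE CONFORMAL LAPLACIAN

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short, self-contained proof of the theorem of Bär and Dahl that surgery of codimension at least three can be carried out with an arbitrarily small change in finitely many eigenvalues of $\Delta+c\cdot\mathrm{Scal}$, for any $c>0$. The metric is explicit, and the only estimate needed is a Hardy inequality. The Gromov–Lawson surgery theorem is not used and follows as a corollary. We also give a short proof of the lower bound for the $\kappa$-invariant in terms of the $\hat A$-genus.

## 1. INTRODUCTION

In what follows $M$ is a closed manifold of dimension $n\ge3$, not necessarily connected or orientable. For a Riemannian metric $g$ and a constant $c>0$ consider the operator

$$L_g=\Delta_g+c\cdot\mathrm{Scal}_g,\qquad \Delta_g=d^*d,$$

and list its eigenvalues with multiplicity as $\mu_0(L_g)\le\mu_1(L_g)\le\cdots$. The choice $c=c_n:=\frac{n-2}{4(n-1)}$ gives the Conformal Laplacian. Bär and Dahl [4] used it to define the following invariant.

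**Definition 1.1.** Take $c=c_n$. Then $\kappa(M)\in\mathbb N_0\cup\{\infty\}$ is the infimum of all $k$ with this property: for each $\varepsilon>0$, some metric $g_\varepsilon$ has $\mu_k(L_{g_\varepsilon})=1$ and $|\mu_i(L_{g_\varepsilon})|<\varepsilon$ for all $i<k$.

Their main theorem, which makes $\kappa$ accessible to bordism theory, is [4, Thm. 3.1]. Our purpose is to give a simpler proof of it.

**Theorem 2.1.** *Fix $c>0$ and a metric $g$ on $M$, and suppose that a surgery of codimension at least three turns $M$ into $\widetilde M$. Given $k\in\mathbb N_0$ and $\varepsilon>0$, one can find a metric $\widetilde g$ on $\widetilde M$ with*

$$|\mu_j(L_g)-\mu_j(L_{\widetilde g})|<\varepsilon,\qquad j=0,\dots,k.$$

The proof in [4] first makes the scalar curvature large near the surgery sphere by a $C^1$-small deformation from [3], and shows that the eigenvalues are $C^1$-continuous in the metric. It then applies the Gromov–Lawson construction [11] with control of the lower scalar curvature bound. Finally it bounds the eigenvalues from above and from below by separate arguments, using unique continuation and two estimates on the distribution of eigenfunctions, one of them again from [3]. The later applications [12], [13] refer back to [4], and we know of no other proof. Detailed treatments of the Gromov–Lawson step can be found in [8] and [9].

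None of these ingredients is needed here, because we do not keep the scalar curvature bounded below. At distance $r$ from a submanifold of codimension at least three, Hardy's inequality lets the Laplacian absorb a small multiple of $r^{-2}$. Interpolating between *any* two metrics with a logarithmic cut-off creates an error of only this size. We can therefore pass from $g$ to the standard product metric by a convex combination, without normal coordinates or isotopies, and attach a handle whose profile is the integral of another such cut-off. The same Hardy inequality then compares the two spectra, by an argument symmetric in $M$ and $\widetilde M$. Apart from the standard formulas for scalar curvature, the proof uses only the divergence theorem and the min-max principle.

In particular the surgery theorem of Gromov–Lawson [11] and Schoen–Yau [14], an input in [4], becomes a consequence.

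**Corollary 2.2.** *For $M$ and $\widetilde M$ as above, $\kappa(\widetilde M)\le\kappa(M)$. If $M$ carries a metric of positive scalar curvature, so does $\widetilde M$.*

The individual tools are known. The thin handle comes from [11], and the idea of tolerating some negative scalar curvature and removing it conformally goes back to [14]. Logarithmic cut-offs are used to modify metrics in [2] and [5]. Hardy's inequality controls scalar curvature of order $r^{-2}$ in [1], and its proof by completing a square is classical. Our splitting of test functions is the IMS localization formula, see [7, Ch. 3]. The contribution of this note is to combine these into one estimate which holds uniformly across the surgery.

The upper bounds for $\kappa$ in [4] are deduced from Theorem 2.1 by bordism theory. The lower bound [4, Thm. 2.4] is independent of it, and we include a short proof of that as well.

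**Theorem 3.1.** *If $M$ is spin and $n$ is divisible by four, then $|\hat A(M)|\le 2^{n/2-1}\kappa(M)$.*

Section 2 contains the whole proof of Theorem 2.1. Section 3 treats the lower bound.

## 2. SURGERY AND HARDY'S INEQUALITY

In this section $c$ is an arbitrary positive constant. We prove

**Theorem 2.1.** *Fix $c>0$ and a metric $g$ on $M$, and suppose that a surgery of codimension at least three turns $M$ into $\widetilde M$. Given $k\in\mathbb N_0$ and $\varepsilon>0$, one can find a metric $\widetilde g$ on $\widetilde M$ with*

$$|\mu_j(L_g)-\mu_j(L_{\widetilde g})|<\varepsilon,\qquad j=0,\dots,k.$$

**Corollary 2.2.** *For $M$ and $\widetilde M$ as above, $\kappa(\widetilde M)\le\kappa(M)$. If $M$ carries a metric of positive scalar curvature, so does $\widetilde M$.*

*Proof.* Take $c=c_n$. For the first claim apply the theorem to the metrics $g_\varepsilon$ and rescale. If $\mathrm{Scal}_g>0$ then $L_g>0$, so we can arrange $L_{\widetilde g}>0$. On each component of $\widetilde M$ let $f>0$ be a first eigenfunction. The metric $f^{4/(n-2)}\widetilde g$ has scalar curvature $c_n^{-1}f^{-\frac{n+2}{n-2}}L_{\widetilde g}f>0$. □

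We begin by writing down $\widetilde g$. The surgery is given by an embedded tube $S^p\times D^{m+1}\subset M$, where $D^{m+1}$ is the closed unit disc and $m\ge2$. Let $r$ be the Euclidean norm on the disc factor, extended by $1$ outside the tube. Denoting the round metric of $S^i$ by $\sigma_i$, we have on the tube the product metric

$$g_0=\sigma_p+dr^2+r^2\sigma_m .$$

No relation between $g_0$ and $g$ is assumed.

The construction depends on one parameter $\eta\in(0,1)$. Put $\delta:=e^{-1/\eta}$, so that $\delta<\eta$. The letter $C$ stands for positive constants independent of $\eta$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ which is $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$, and set

$$\chi_i(t):=\chi(\eta\log t+i+1),\qquad \chi_i(0):=0,\qquad i=1,2,3.$$

Then $\chi_i=0$ near $[0,\delta^{i+1}]$, $\chi_i=1$ near $[\delta^i,\infty)$, and

$$|t\chi_i'(t)|+|t^2\chi_i''(t)|\le C\eta. \tag{1}$$

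We use $\chi_1$ to cut off test functions, $\chi_2$ to change the metric, and $\chi_3$ to shape the handle.

*The outer part.* On $\{r\ge\delta^3\}\subset M$ put

$$\widetilde g:=\chi_2(r)\,g+(1-\chi_2(r))\,g_0. \tag{2}$$

This is $g$ for $r\ge\delta^2$ and $g_0$ near $r=\delta^3$.

*The handle.* Attach the cylinder $[0,\infty)\times S^p$ to the boundary of $D^{p+1}$. On the resulting manifold $Z$ fix any metric $h$, independent of $\eta$, which equals $dt^2+\sigma_p$ on the cylinder. Extend the coordinate $t$ by $0$ over the disc and put

$$b(t):=\delta^4+\int_0^t\chi_3(s)\,ds .$$

For $t\le\delta^4$ the function $b$ is constant, so it is smooth on $Z$. For $t\ge\delta^4$ we have $b(t)\le t$. Hence by (1)

$$0\le b'\le1,\qquad |bb''|\le C\eta. \tag{3}$$

Define $T$ by $b(T)=\delta^3$. On $H:=\{t\le T\}\times S^m\cong D^{p+1}\times S^m$ put

$$\widetilde g:=h+b^2\sigma_m,\qquad r:=b(t). \tag{4}$$

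Since $T\ge\delta^3$, we have $b'=1$ near $T$, and there (4) reads $\sigma_p+dr^2+r^2\sigma_m=g_0$. Gluing $H$ to the outer part along $\{r=\delta^3\}=S^p\times S^m$ thus gives $\widetilde M$ with a smooth metric $\widetilde g$.

Both $(M,g)$ and $(\widetilde M,\widetilde g)$ now carry a function $r\le1$, and they have the region $\{r\ge\delta^2\}$ in common.

**Lemma 2.3.** *There are $A,\gamma>0$, independent of $\eta$, such that for all sufficiently small $\eta$ the inequality*

$$Q(u):=\int\Big(|du|^2+(c\,\mathrm{Scal}+A)u^2\Big)dV\ \ge\ \gamma\int\frac{u^2}{r^2}\,dV \tag{5}$$

*holds for all smooth functions $u$, both on $(M,g)$ and on $(\widetilde M,\widetilde g)$.*

*Proof.* Fix a smooth vector field $Y$ on $M\setminus\{r=0\}$ which equals $r^{-1}\partial_r$ in the tube. On $\widetilde M$ use the same field on the outer part, and continue it smoothly over $H$ by $Y=(b'/b)\,\partial_t$. Let $0<\theta\le\min\{1,2c\}$. Expanding $\int|\mathrm{grad}\,u+\theta uY|^2dV\ge0$ and integrating by parts gives

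$$\int|du|^2dV\ge\int\big(\theta\,\mathrm{div}\,Y-\theta^2|Y|^2\big)u^2\,dV. \tag{6}$$

On $M$ one integrates over $\{r\ge s\}$ and lets $s\to0$; the boundary term is $O(s^{m-1})$ and disappears. We claim that on both manifolds, wherever $r>0$,

$$P:=r^2\big(\theta\,\mathrm{div}\,Y-\theta^2|Y|^2+c\,\mathrm{Scal}\big)\ \ge\ \theta-C_0(\theta^2+\eta+r), \tag{7}$$

with $C_0>0$ independent of $\eta$ and $\theta$. Outside the tube this is clear, since $r=1$ and the metric and $Y$ are fixed there.

Next consider the part $\delta^3\le r\le1$ of the tube with the metric (2). Cover $S^p$ by finitely many compact coordinate balls and use Cartesian coordinates on $D^{m+1}$. As $\widetilde g$ is pointwise a convex combination of two fixed metrics, its coefficients and those of its inverse are bounded by $C$. From (1), $|\partial r|\le 1$ and $|\partial^2r|\le C/r$ we get

$$|\partial\widetilde g|\le C(1+\eta/r),\qquad|\partial^2\widetilde g|\le C(1+\eta/r^2).$$

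Therefore $r^2|Y|^2\le C$ and

$$r^2|\mathrm{Scal}|\le Cr^2\big(|\partial^2\widetilde g|+|\partial\widetilde g|^2\big)\le C(\eta+r).$$

Writing $dV_{\widetilde g}=e^f\,dV_{g_0}$ we also have $|\partial_rf|\le C(1+\eta/r)$, so that

$$r^2\,\mathrm{div}\,Y=m-1+r\,\partial_rf\ge1-C(\eta+r).$$

This proves (7) on the outer part. With $\chi_2$ replaced by $1$ the same estimates hold for $0<r\le1$ and prove (7) on $(M,g)$.

On the handle we have $r=b$ and $r^2|Y|^2=b'^2$, and the formulas for a warped product give

$$\begin{aligned}
r^2\,\mathrm{div}\,Y&=(m-1)\,b'^2+bb'',\\
r^2\,\mathrm{Scal}&=m(m-1)(1-b'^2)-2m\,bb''+r^2\,\mathrm{Scal}_h .
\end{aligned}$$

Since $m\ge2$ and $\mathrm{Scal}_h$ is bounded, (3) yields

$$P\ge\theta\,b'^2+2c\,(1-b'^2)-\theta^2-C(\eta+r).$$

The first two terms form a convex combination of $\theta$ and $2c\ge\theta$. So (7) holds on $H$ too.

Now fix $\theta$ so small that also $C_0\theta\le1/4$, and let $\eta\le\theta/(4C_0)$. With $A:=C_0^2/\theta$ we have $C_0r\le\theta/4+Ar^2$. Then (7) gives $P+Ar^2\ge\theta/4$, and (6) gives (5) with $\gamma=\theta/4$. □

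*Proof of Theorem 2.1.* Let $\lambda_j:=\mu_j(L_g)+A$ and $\widetilde\lambda_j:=\mu_j(L_{\widetilde g})+A$ be the eigenvalues of $Q$ on the two manifolds. By (5) they are all at least $\gamma$.

The function $\omega:=\frac\pi2\chi_1(r)$ is smooth on both manifolds. Its differential is supported in the common region, and $|d\omega|\le C\eta/r$ by (1). For a smooth function $u$ on either manifold put $v:=u\sin\omega$ and $w:=u\cos\omega$. Then

$$v^2+w^2=u^2,\qquad|dv|^2+|dw|^2=|du|^2+u^2|d\omega|^2 .$$

We have $Q(w)\ge0$, and $r\le\delta<\eta$ on the support of $w$. Thus (5) gives, with $\|\cdot\|$ the $L^2$-norm,

$$Q(v)\le Q(u)+C\eta^2\int\frac{u^2}{r^2}\,dV\le(1+C_1\eta^2)\,Q(u), \tag{8}$$

$$\|v\|^2\ge\|u\|^2-\eta^2\int\frac{u^2}{r^2}\,dV\ge\|u\|^2-C_1\eta^2\,Q(u), \tag{9}$$

where $C_1$ is independent of $\eta$ and $u$. Since $v$ is supported in $\{r>\delta^2\}$, it is also a smooth function on the other manifold, with the same values of $Q(v)$ and $\|v\|$.

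Let $u$ range over the span of the first $j+1$ eigenfunctions on $M$. Then $\|u\|^2\ge Q(u)/\lambda_j$, so (9) gives $\|v\|^2\ge(\lambda_j^{-1}-C_1\eta^2)\,Q(u)$. If the bracket is positive, then $u\mapsto v$ is injective, and (8) and the min-max principle on $\widetilde M$ imply

$$\lambda_j^{-1}-C_1\eta^2\le(1+C_1\eta^2)\,\widetilde\lambda_j^{-1}.$$

If the bracket is not positive, this inequality is trivial. The same argument applies with $M$ and $\widetilde M$ interchanged. As $\lambda_j,\widetilde\lambda_j\ge\gamma$, we obtain

$$\big|\lambda_j^{-1}-\widetilde\lambda_j^{-1}\big|\le C_1(1+\gamma^{-1})\,\eta^2\qquad\text{for all }j\ge0. \tag{10}$$

Hence $\mu_j(L_{\widetilde g})\to\mu_j(L_g)$ for each $j$ as $\eta\to0$, which proves the theorem. □

**Remark 2.4.** The estimate (10) is uniform in $j$. As in [4], the metric $\widetilde g$ agrees with $g$ outside an arbitrarily thin tube. The metric of positive scalar curvature in Corollary 2.2, however, is only conformal to $g$ there, whereas the construction of [11] leaves $g$ unchanged away from the surgery.

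## 3. HARMONIC SPINORS AND THE LOWER BOUND FOR $\kappa$

From now on $c=c_n=\beta/4$, where $\beta:=\frac{n-2}{n-1}\in[\frac12,1)$.

**Theorem 3.1.** *If $M$ is spin and $n$ is divisible by four, then $|\hat A(M)|\le 2^{n/2-1}\kappa(M)$.*

As in [4], we compare lengths of harmonic spinors with eigenfunctions of $L_g$. We avoid the conformal change made there by working with the power $|\varphi|^\beta$, which Calderbank, Gauduchon and Herzlich [6] used to prove Hijazi's inequality. The next lemma is essentially their computation. A compactness argument then replaces the Hilbertian lemma of Gallot and Meyer [10].

We use two classical facts about the Dirac operator $D$. One is the Schrödinger–Lichnerowicz formula $D^2=\nabla^*\nabla+\frac14\mathrm{Scal}$. The other is the Atiyah–Singer formula $\hat A(M)=\dim_{\mathbb C}\ker D^+-\dim_{\mathbb C}\ker D^-$, where $D^\pm$ are the restrictions of $D$ to the half-spinor bundles, which have complex rank $l:=2^{n/2-1}$.

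**Lemma 3.2.** *Suppose $\mu_k(L_g)=1$ and $\mu_0(L_g)\ge-\varepsilon$ with $\varepsilon>0$. Let $K$ be the span of the first $k$ eigenfunctions. If $D\varphi=0$, then*

$$\mathrm{dist}_{L^2}\big(|\varphi|^\beta,K\big)^2\le\varepsilon\,\big\||\varphi|^\beta\big\|^2 .$$

*Proof.* For $\tau>0$ put $s:=(|\varphi|^2+\tau^2)^{1/2}$. At a given point choose an orthonormal basis $e_1,\dots,e_n$ with $|ds|=\partial_{e_1}s$. From $D\varphi=0$ and the Cauchy–Schwarz inequality we get $|\nabla_{e_1}\varphi|^2\le(n-1)\sum_{i\ge2}|\nabla_{e_i}\varphi|^2$. Since $|ds|\le|\nabla_{e_1}\varphi|$, this gives the refined Kato inequality

$$|\nabla\varphi|^2\ge\tfrac n{n-1}|ds|^2=(2-\beta)|ds|^2 .$$

By the Schrödinger–Lichnerowicz formula,

$$\Delta s^\beta=\beta s^{\beta-2}\Big((2-\beta)|ds|^2-|\nabla\varphi|^2-\tfrac14\mathrm{Scal}\,|\varphi|^2\Big)\le-c\,\mathrm{Scal}\,s^{\beta-2}|\varphi|^2 .$$

Thus $s^\beta L_gs^\beta\le c\,\mathrm{Scal}\,\tau^2s^{2\beta-2}\le c\,|\mathrm{Scal}|\,\tau^{2\beta}$. Expanding $s^\beta$ in eigenfunctions we find

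$$\mathrm{dist}_{L^2}(s^\beta,K)^2-\varepsilon\|s^\beta\|^2\le\int_Ms^\beta L_gs^\beta\,dV\le c\,\tau^{2\beta}\int_M|\mathrm{Scal}|\,dV .$$

Now let $\tau\to0$. □

*Proof of Theorem 3.1.* Suppose that $k:=\kappa(M)$ is finite and $|\hat A(M)|\ge q:=kl+1$. For each metric $g_\varepsilon$ of Definition 1.1, one of the half-spinor bundles has a complex $q$-dimensional space of harmonic sections. Give this space the $L^{2\beta}$-norm, and choose unit vectors $\varphi_1,\dots,\varphi_q$ whose determinant has maximal modulus (an Auerbach basis). For $z=(a_1,\dots,a_q)\in\mathbb C^q$ put $\varphi_z:=\sum a_i\varphi_i$. Maximality and the triangle inequality give

$$\max_i|a_i|\le\|\varphi_z\|_{L^{2\beta}}\le\sum_i|a_i| . \tag{11}$$

In a measurable unitary frame we can write $\varphi_z(x)=F(x)z$, where $F(x)$ is an $l\times q$ matrix. Let $\Omega$ be the unit sphere of such matrices in the Hilbert–Schmidt norm. Let $\nu_\varepsilon$ be the image of the measure $|F|^{2\beta}dV$ under $F/|F|:\{F\neq0\}\to\Omega$. Its mass is at most $q$, because $|F|^{2\beta}\le\sum|\varphi_i|^{2\beta}$. The continuous functions $f_z(B):=|Bz|^\beta$ on $\Omega$ satisfy

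$$\int_\Omega f_zf_{z'}\,d\nu_\varepsilon=\int_M|\varphi_z|^\beta|\varphi_{z'}|^\beta\,dV_{g_\varepsilon}. \tag{12}$$

Since $\Omega$ is compact, $\nu_\varepsilon$ converges weakly to a measure $\nu$ along some sequence $\varepsilon\to0$. By (11) and (12) we have $\int f_z^2\,d\nu>0$ for every $z\ne0$.

For $j=0,\dots,k$ in turn, choose $z_j\ne0$ with $B_iz_j=0$ for all $i<j$, and then $B_j\in\operatorname{supp}\nu$ with $B_jz_j\ne0$. The first choice is possible because $jl<q$, the second because $\int f_{z_j}^2d\nu>0$. The matrix $(f_{z_j}(B_i))$ is triangular with non-zero diagonal. A continuous function vanishing $\nu$-almost everywhere vanishes on $\operatorname{supp}\nu$, so $f_{z_0},\dots,f_{z_k}$ are linearly independent in $L^2(\nu)$. Their Gram determinant is therefore positive.

By (12) this determinant is the limit of the Gram determinants of the $k+1$ functions $|\varphi_{z_j}|^\beta$ in $L^2(M,g_\varepsilon)$. These functions have bounded norms by (11), and by Lemma 3.2 they lie within $O(\sqrt\varepsilon)$ of a $k$-dimensional subspace. Hence the limit is zero, a contradiction. □

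## REFERENCES

1. K. Akutagawa, G. Carron, and R. Mazzeo, *The Yamabe problem on stratified spaces*, Geom. Funct. Anal. **24** (2014), 1039–1079.
2. B. Ammann, M. Dahl, and E. Humbert, *Smooth Yamabe invariant and surgery*, J. Differential Geom. **94** (2013), 1–58.
3. C. Bär and M. Dahl, *Surgery and the spectrum of the Dirac operator*, J. Reine Angew. Math. **552** (2002), 53–76.
4. C. Bär and M. Dahl, *Small eigenvalues of the Conformal Laplacian*, Geom. Funct. Anal. **13** (2003), 483–508; arXiv:math/0204200.
5. C. Bär and B. Hanke, *Local flexibility for open partial differential relations*, Comm. Pure Appl. Math. **75** (2022), 1377–1415.
6. D. Calderbank, P. Gauduchon, and M. Herzlich, *Refined Kato inequalities and conformal weights in Riemannian geometry*, J. Funct. Anal. **173** (2000), 214–255.
7. H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger operators with application to quantum mechanics and global geometry*, Springer, Berlin, 1987.
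8. J. Ebert and G. Frenck, *The Gromov–Lawson–Chernysh surgery theorem*, Bol. Soc. Mat. Mex. **27** (2021); arXiv:1807.06311.
9. G. Frenck, B. Hanke, and S. Hirsch, *Surgery and total mean curvature*, arXiv:2601.10617.
10. S. Gallot and D. Meyer, *D'un résultat hilbertien à un principe de comparaison entre spectres. Applications*, Ann. Sci. École Norm. Sup. **21** (1988), 561–591.
11. M. Gromov and H. B. Lawson, *The classification of simply connected manifolds of positive scalar curvature*, Ann. of Math. **111** (1980), 423–434.
12. G. Henry and J. Petean, *Negative eigenvalues of the conformal Laplacian*, arXiv:2308.13078.
13. C. Li and C. Mantoulidis, *Metrics with $\lambda_1(-\Delta+kR)\ge0$ and flexibility in the Riemannian Penrose inequality*, arXiv:2106.15709.
14. R. Schoen and S.-T. Yau, *On the structure of manifolds with positive scalar curvature*, Manuscripta Math. **28** (1979), 159–183.
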